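\documentclass[final]{amsart}

\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\mathbb{C}^{*}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Quot}{\mathrm{Quot}}
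\newcommand{\Hilb}{\mathrm{Hilb}}

\begin{document}

\title{Connectedness of relative Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a hyperplane in $\PP^n$. We prove that, for every Hilbert polynomial, the Li--Wu Hilbert stack of $\PP^n$ relative to $H$ is nonempty exactly when the ordinary Hilbert scheme is, and that it is then rationally chain connected. The same holds for quotients of a direct sum of line bundles. Both statements can fail relative to a smooth hypersurface of higher degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quot Scheme}

We work over $\C$. Let $X$ be a smooth polarized projective variety, $\cE$ a vector bundle on $X$ and $P$ a polynomial. Grothendieck's scheme $\Quot^P(X,\cE)$ parametrizes the quotients of $\cE$ with Hilbert polynomial $P$. For $\cE=\cO_X$ it is the Hilbert scheme $\Hilb^P(X)$.

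Fix a smooth divisor $D\subset X$. The quotients with no associated point in $D$ form an open subset of the Quot scheme. Li and Wu \cite{LiWu} embedded this subset in a proper Deligne--Mumford stack
\[
\Quot^P(X|D,\cE),
\]
whose new points are quotients on the expansions of $X$ along $D$ introduced in \cite{Li}. For $\cE=\cO_X$ we write $\Hilb^P(X|D)$. In the case of curves in a threefold these are the moduli spaces of relative Donaldson--Thomas theory \cite{MNOP}. They are also the smooth divisor case of the logarithmic Hilbert and Quot spaces of Maulik--Ranganathan \cite{MR} and Kennedy-Hunt \cite{KH}, whose properness was proved in general in \cite{KHR}.

Two classical theorems describe all the Hilbert schemes of $\PP^n$ at once. Macaulay's theorem says which of them are nonempty, and Hartshorne's theorem says that they are connected. We ask whether these theorems hold for the relative spaces. To our knowledge this has been open even for curves in $\PP^3$ relative to a plane.

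\subsection{Macaulay's Theorem}

Let $x_0,\dots,x_n$ be coordinates on $\PP^n$, where $n\geq1$, and let $H=\{x_0=0\}$. Let
\begin{equation}\label{split}
\cE=\cO(-e_1)\oplus\cdots\oplus\cO(-e_r),\qquad e_1\leq\cdots\leq e_r .
\end{equation}
Order the monomials lexicographically, with $x_1>\cdots>x_n>x_0$. An ideal sheaf is \emph{lexicographic} if it comes from a homogeneous ideal which is generated by monomials in $x_1,\dots,x_n$ and is spanned in each degree by an initial segment of the monomials. A subsheaf of $\cE$ is lexicographic if it is zero or has the form
\[
\cO(-e_1)\oplus\cdots\oplus\cO(-e_{j-1})\oplus\cI(-e_j)
\]
for a nonzero lexicographic ideal sheaf $\cI$. Such a subsheaf is determined by its Hilbert polynomial: the rank gives $j$, and an initial segment is determined by its length. The corresponding quotient has no associated point in $H$.

\begin{theorema}\cite{Macaulay,Hulett}
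The scheme $\Quot^P(\PP^n,\cE)$ is nonempty if and only if $P$ is the Hilbert polynomial of the quotient by a lexicographic subsheaf.
\end{theorema}

A quotient on an expansion need not be a limit of quotients on $\PP^n$ (Example \ref{quartic}), so new Hilbert polynomials could appear in the relative setting. We show that they do not.

\begin{theorem}\label{nonempty}
For $\cE$ as in \eqref{split}, the stack $\Quot^P(\PP^n|H,\cE)$ is nonempty if and only if $\Quot^P(\PP^n,\cE)$ is nonempty.
\end{theorem}

\subsection{Hartshorne's Theorem}

The next result is due to Hartshorne for $\cE=\cO$, and to Pardue for graded modules.

\begin{theorema}\cite{Hartshorne,Pardue}
For $\cE$ as in \eqref{split}, the scheme $\Quot^P(\PP^n,\cE)$ is connected whenever it is nonempty.
\end{theorema}

Another proof for Hilbert schemes was given by Peeva and Stillman \cite{PS}. Small changes in the hypotheses can destroy the conclusion. It fails for some bundles on $\PP^2$ which do not split \cite{Ramkumar}, and for the Hilbert schemes of $\PP^2\times\PP^1$ \cite{CidRuiz}.

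These proofs pass to Borel-fixed monomial ideals and then deform them explicitly. In the relative stack a point with a bubble is never monomial, because monomial ideals violate the stability condition. Nor can one argue by density, since the relative stack can have irreducible components lying entirely in its boundary. Our main result is:

\begin{theorem}\label{connected}
For $\cE$ as in \eqref{split}, the stack $\Quot^P(\PP^n|H,\cE)$ is connected whenever it is nonempty. More precisely, every closed point of its coarse moduli space is joined to the lexicographic point by a chain of rational curves.
\end{theorem}

For instance, the Donaldson--Thomas space of $\PP^3$ relative to a plane, with curve degree $d\geq0$ and Euler characteristic $\chi$, is nonempty exactly when $\chi\geq(3d-d^2)/2$, and it is then connected.

The hypothesis that the divisor is a hyperplane cannot be dropped from either theorem.

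\begin{theorem}\label{higher}
Let $D\subset\PP^n$ be a smooth hypersurface of degree $e\geq2$, where $n\geq3$, and let $P(m)=2m+2-e$. Then $\Hilb^P(\PP^n)$ is empty, while $\Hilb^P(\PP^n|D)$ has at least as many connected components as the Fano scheme of lines on $D$.
\end{theorem}

This gives at least $2$ components for a quadric surface and at least $27$ for a cubic surface. We do not consider divisors with normal crossings.

\subsection{Outline}

Section \ref{background} describes the stack of Li and Wu in coordinates.

In section \ref{torus} we follow the orbits of a one-parameter group of automorphisms, as in the connectedness theorem of Kim and Pandharipande for stable maps \cite{KP}. We show that this process stops, at points which we call terminal. In section \ref{operators} we construct deformations out of differential operators. They require no monomial structure and they glue across the bubbles. Since they must be trivial at a terminal point, they allow us to lower the rank of $\cE$ or the dimension $n$. In section \ref{sliding} we move a hyperplane out of the bubbles, which handles the components of codimension one.

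Theorems \ref{nonempty} and \ref{connected} are proved in section \ref{mainproof}, and Theorem \ref{higher} in section \ref{higherproof}.

\section{Background on Relative Quot Stacks}\label{background}

\subsection{Informal description}

Let $N$ be the normal bundle of $D$ in $X$. A \emph{bubble} is a copy of the $\PP^1$-bundle $p:B\to D$ obtained from the total space of $N$ by adding a section $D_-$ at infinity. We write $D_+$ for the zero section, so that $\cO(D_+-D_-)=p^*N$. The expansion with $k$ bubbles is
\[
X_k=B_0\cup B_1\cup\cdots\cup B_k .
\]
Here $B_0=X$ and $D_0=D$. For $i\geq1$ the section $D_-$ of the bubble $B_i$ is glued to $D_{i-1}$, and its section $D_+$ is called $D_i$. We write $B_i^\circ$ for the complement of these divisors in $B_i$.

There is a contraction $\pi:X_k\to X$, and the torus $T_k=(\CS)^k$ acts on $X_k$ by scaling the bubbles. A point of the relative Quot stack is a $T_k$-orbit of quotients of $\pi^*\cE$ which are transverse to all the $D_i$ and have finite stabilizer.

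\subsection{Expansions of the Projective Space}\label{coordinates}

For the pair $(\PP^n,H)$ we need coordinates. They come from the fact that all expansions are pulled back from those of $(\A^1,0)$; see \cite{ACFW}.

Let $C[k]\subset\A^1\times(\PP^1)^k\times\A^k$, with coordinates $y_0$; $y_1,\dots,y_k$; $t_1,\dots,t_k$, be the closure of the locus
\[
y_{i-1}=t_iy_i\qquad(1\leq i\leq k).
\]
It is obtained from $\A^1\times\A^k$ by blowing up the ideals $(y_{i-1},t_i)$ in turn. Its fiber $C_k$ over the origin of $\A^k$ is a chain of $k+1$ rational curves with coordinates $y_0,\dots,y_k$, in which $y_{i-1}=0$ is glued to $y_i=\infty$. The nodes and the point $y_k=0$ are called \emph{special}. The standard family of expansions over $\A^k$ is
\[
X[k]=\bigl\{(x_1,\dots,x_n;c)\in\A^n\times C[k]\ :\ (y_0,x_1,\dots,x_n)\neq0\bigr\}\big/\,\CS ,
\]
where $\CS$ scales all the $x_l$ and all the $y_i$ simultaneously. We put $x_0=y_0$, so that $\pi=[x_0:\cdots:x_n]$. The fiber over the origin is $X_k$, and $T_k$ scales $y_1,\dots,y_k$. The functions $x_l/y_i$ identify $B_i^\circ$ with $\A^n$ if $i=0$, and with $\A^n\setminus0$ if $i\geq1$.

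Twists $\cF(m)$ are always taken with respect to $\pi^*\cO(1)$. The graded sheaf of algebras
\[
\cS=\bigoplus_{m\in\mathbb Z}\cO_{X_k}(m)
\]
consists of the homogeneous functions on an open subset of $\A^n\times C_k$. Hence the partial derivatives $\partial_1,\dots,\partial_n$ along $\A^n$ act on $\cS$. They are commuting derivations of degree $-1$, defined on the whole of $X_k$, and they commute with $T_k$.

Let $\Gamma=GL_n\times(\CS)^r$. The first factor acts by linear substitutions in $x_1,\dots,x_n$, and the second scales the summands of $\cE$. This gives an action on $X[k]$ and $\pi^*\cE$ which commutes with $T_k$.

\subsection{Admissible Quotients}

\begin{definition}
A quotient $\cF=\pi^*\cE/\cK$ on $X_k$ is \emph{admissible} if $\mathrm{Tor}_1(\cF,\cO_{D_i})=0$ for $0\leq i\leq k$. We write $\cF_i=\cF|_{B_i}$ and $\cK_i$ for its kernel. An admissible quotient is \emph{trivial} on the bubble $B_i$ if $\cF_i$ is pulled back from a quotient of $\cE|_D$. It is \emph{stable} if it is not trivial on any bubble. We apply the same words to $\cK$.
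\end{definition}

By the local criterion for flatness, admissibility means that $\cF$, pulled back to $\A^n\times C_k$, is flat over $C_k$ above the special points. We use the following standard consequences, which hold for any pair $(X,D)$; see \cite[Section 3]{LiWu}.
\begin{itemize}
\item An admissible quotient is the same as a list of quotients $\cF_i$, with all associated points in $B_i^\circ$, whose restrictions to the common divisors agree. In particular the $\cF_i$ all have the same rank.
\item Admissibility and stability are open conditions in flat families. A flat family of admissible quotients on $X_k$ restricts to flat families on each $B_i$ and each $D_i$.
\item An admissible quotient is trivial on $B_i$ if and only if it is fixed by the $i$-th factor of $T_k$. Hence it is stable if and only if its stabilizer in $T_k$ is finite.
\end{itemize}

\begin{lemma}\label{pushforward}
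Let $\cF$ be a quotient of $p^*(\cE|_D)$ on a bubble. Then $R^1p_*(\cF(-D_\pm))=0$. If $\cF$ is not pulled back from a quotient of $\cE|_D$, then $p_*(\cF(-D_\pm))\neq0$.
\end{lemma}

\begin{proof}
The functor $R^1p_*$ is right exact and kills $p^*(\cE|_D)(-D_\pm)$, which gives the first claim. If the direct image vanishes as well, then $Rp_*(\cF(-D_\pm))=0$. By the decomposition of the derived category of a $\PP^1$-bundle \cite{Orlov}, we then have $\cF\cong p^*\cG$ for a sheaf $\cG$ on $D$. Since $p^*$ is fully faithful, the quotient map is also a pullback.
\end{proof}

\subsection{Stack of Stable Quotients}

The Hilbert polynomial of a stable quotient is $P(m)=\chi(\cF(m))$.

\begin{theorema}\cite[Section 4]{LiWu}
The stable quotients with Hilbert polynomial $P$ form a proper Deligne--Mumford stack $\cQ=\Quot^P(X|D,\cE)$ of finite type.
\end{theorema}

We recall what we need from the construction. Given a morphism $V\to\A^k$, a $V$-flat quotient on $X[k]\times_{\A^k}V$ with stable fibers of Hilbert polynomial $P$ defines a morphism $V\to\cQ$. \'Etale locally every morphism to $\cQ$ has this form. The number of bubbles is therefore upper semicontinuous, and it is bounded because $\cQ$ is of finite type. The reduced locus with exactly $k$ bubbles is
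\[
\cQ_k=[V_k/T_k],
\]
where $V_k$ is the reduced scheme of stable quotients on $X_k$ with Hilbert polynomial $P$. In particular $V_k$ is of finite type.

The coarse moduli space of $\cQ$ is a proper algebraic space \cite{KM}. By a point of $\cQ$ we mean a closed point of this space. We write $z\sim z'$ if $z$ and $z'$ are equal or are joined by a chain of rational curves. Morphisms between relative Quot stacks preserve this relation.

From now until section \ref{higherproof} we take $(X,D)=(\PP^n,H)$ and $\cE$ as in \eqref{split}. The group $\Gamma$ acts on $\cQ$ and on its coarse space.

\begin{example}\label{quartic}
Let $n=3$ and $\cE=\cO$. Let $Z_0\subset\PP^3$ be the plane quartic with ideal $(x_1,x_2^4)$. On the open set $x_3\neq0$ of $B_1$ use the coordinates $u=x_1/x_3$, $v=x_2/x_3$ and $\eta=y_1/x_3\in\PP^1$, and define $Z_1$ by
\[
u^2=uv=v^4=0,\qquad \eta u=v^3 .
\]
Its structure sheaf pushes forward to $\cO^3\oplus\cO(1)$ on the $\eta$-line. At $\eta=\infty$ its ideal is $(u,v^4)$, so it glues to $Z_0$. The result is a stable subscheme of $X_1$ with Hilbert polynomial $(4m-2)+1$. It meets the last divisor in the scheme with ideal $(u^2,uv,v^3)$, which does not lie on a line.

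A nonplanar Cohen--Macaulay quartic has genus at most one \cite{HartshorneGenus}. So a subscheme of $\PP^3$ with Hilbert polynomial $4m-1$ is a plane quartic with one extra point. If it is admissible, its intersection with $H$ lies on a line. This is a closed condition. Hence $Z_0\cup Z_1$ belongs to an irreducible component of $\Hilb^{4m-1}(\PP^3|H)$ all of whose points have bubbles.
\end{example}

\section{Torus Actions and Terminal Points}\label{torus}

On a projective scheme with a linearized $\CS$-action, the weight of a fixed point increases from the beginning of a nonconstant orbit to its end. We construct such a weight on each $\cQ_k$ separately. For points on a surface, the locus with a fixed number of bubbles is described in \cite{Setayesh} as the product of a Hilbert scheme with $\CS$-quotients of Hilbert schemes. We map $\cQ_k$ to a product of the same shape, in which the quotients are taken in the sense of geometric invariant theory. For a GIT construction in the case of points, see \cite{GHH}.

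\begin{proposition}\label{embedding}
There are a projective scheme $Y_k$ with a linearized action of $\Gamma$, and an equivariant morphism $f:\cQ_k\to Y_k$ which is injective on points.
\end{proposition}

\begin{proof}
The connected group $\Gamma\times T_k$ preserves each of the finitely many connected components of $V_k$. So we may work with one component $V$, and take a disjoint union at the end. Fix a bubble $B=B_i$, and write $\cF$ and $\cK$ for $\cF_i$ and $\cK_i$.

Let $M=\bigoplus_j\C[x_1,\dots,x_n](-e_j)$ and $M_{[a,b]}=M_a\oplus\cdots\oplus M_b$. Put
\[
\cA(a,b)=p^*\cO(a)\otimes\cO\bigl((b-a)D_+\bigr).
\]
Twisting $\cA(a,b)$ by $-D_-$ gives $\cA(a+1,b)$, and twisting it by $-D_+$ gives $\cA(a,b-1)$. For $b\geq a\geq e_r$ we have
\[
H^0\bigl(B,\pi^*\cE\otimes\cA(a,b)\bigr)=\bigoplus_{j=a}^b M_j\,y_i^{a-j}\cong M_{[a,b]} .
\]
Up to inversion, the $\CS$ of the bubble acts on the summand $M_j$ with weight $j-a$.

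By Lemma \ref{pushforward} and stability,
\[
\chi\bigl(\cF\otimes\cA(c,c-1)\bigr)=\chi\bigl(p_*(\cF(-D_+))(c)\bigr)
\]
is the Hilbert polynomial of a nonzero sheaf. It is the same polynomial in $c$ at all points of $V$, and it is positive for large $c$.

Apply Serre's theorems to the family over $V$, first for the morphism $p$ and then on $H$. We obtain $\kappa\geq1$, and then an arbitrarily large $a$, with the following property. At every point of $V$, whenever $a'\geq a$ and $\kappa\leq b'-a'\leq2\kappa+1$, the sheaves $\cK\otimes\cA(a',b')$ and $\cF\otimes\cA(a',b')$ are globally generated and have no higher cohomology. Put $c=a+\kappa+1$ and $b=a+2\kappa+1$. We take $a\geq e_r$ so large that $\chi(\cF\otimes\cA(c,c-1))>0$.

The surjection
\[
M_{[a,b]}\longrightarrow F:=H^0\bigl(\cF\otimes\cA(a,b)\bigr)
\]
determines the quotient $\cF$. It defines an equivariant morphism from $V$ to a Grassmannian, and so to its Pl\"ucker space $\PP(W_i)$.

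For $a<j\leq b$, let $g_j$ be the dimension of the image of $M_{[j,b]}$ in $F$, and let $h_j$ be the codimension of the image of $M_{[a,j-1]}$. Then $g_j\geq h_j$. The nonzero Pl\"ucker coordinates correspond to the monomial bases of $F$. Choosing such a basis greedily from the top degree down, or from the bottom degree up, shows that the largest $\CS$-weight of a nonzero coordinate is $\sum g_j$ and the smallest is $\sum h_j$.

The equations of $D_\pm$ are nonzerodivisors on $\cF$. Together with the choice of $\kappa$ and $a$, this gives
\[
g_j=\chi\bigl(\cF\otimes\cA(j,b)\bigr)\quad(j\leq c),\qquad
h_j=\dim F-\chi\bigl(\cF\otimes\cA(a,j-1)\bigr)\quad(j\geq c).
\]
These numbers are constant on $V$. Since $D_-$ and $D_+$ are disjoint, there is an exact sequence of vector bundles
\[
0\to\cA(c,c-1)\to\cA(c,b)\oplus\cA(a,c-1)\to\cA(a,b)\to0 .
\]
Thus $g_c-h_c=\chi(\cF\otimes\cA(c,c-1))\geq1$. The number
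\[
\theta=\sum_{j<c}g_j+\sum_{j\geq c}h_j+\tfrac12
\]
is therefore constant on $V$, and at every point of $V$ we have $\sum h_j<\theta<\sum g_j$.

Shift the linearization of the $\CS$-action on $\PP(W_i)$ by $\theta$. The last inequalities say that $V$ maps into the stable locus. As $\theta$ is not an integer, there are no strictly semistable points, so the stable locus has a projective geometric quotient $Y^{(i)}$ \cite{MFK}. The commuting action of $\Gamma$ descends to a linearized action on $Y^{(i)}$.

Doing this for all the bubbles, and recording $\cF_0$ with its Hilbert polynomial $P_0$, we get a $\Gamma$-equivariant morphism
\[
V\longrightarrow\Quot^{P_0}(\PP^n,\cE)\times Y^{(1)}\times\cdots\times Y^{(k)} .
\]
An admissible quotient is determined by its restrictions to the components. Hence the nonempty fibers are exactly the $T_k$-orbits.
\end{proof}

Let $w:\CS\to\Gamma$ be a one-parameter subgroup. By properness, each orbit $s\mapsto w(s)z$ extends to a map from $\PP^1$ to the coarse space. Its values at $0$ and $\infty$ are fixed by $w$.

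\begin{definition}
A point $z\in\cQ_k$ is \emph{$w$-terminal} if it is fixed by $w$, and no point $z'\neq z$ of the same stratum $\cQ_k$ satisfies $\lim_{s\to0}w(s)z'=z$.
\end{definition}

\begin{proposition}\label{termination}
Every point of $\cQ$ is equivalent under $\sim$ to a $w$-terminal point.
\end{proposition}

\begin{proof}
Embed each $Y_k$ equivariantly in a projective space. For a fixed point $z\in\cQ_k$, let $\mu(z)$ be the weight of $w$ on the line $f(z)$. The pair $(k,\mu(z))$ takes only finitely many values.

Every equivalence class contains a fixed point, namely a limit of an orbit. Choose a fixed point $z$ in the class for which $(k,\mu(z))$ is lexicographically largest. Suppose that $z=\lim_{s\to0}w(s)z'$ with $z'\in\cQ_k$ and $z'\neq z$. Let $z''=\lim_{s\to\infty}w(s)z'$. Then $z''$ is a fixed point with $z''\sim z$. It has at least $k$ bubbles by semicontinuity, and hence exactly $k$.

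Each of the two limits is realized by a family over a discrete valuation ring. Both points of the spectrum map to $\cQ_k$, so the family factors through $\cQ_k$. It follows that $f(z)$ and $f(z'')$ are the limits of $w(s)f(z')$ at $0$ and $\infty$. The point $z'$ is not fixed and $f$ is injective, so $f(z')$ is not fixed. Therefore $\mu(z)<\mu(z'')$, a contradiction.
\end{proof}

Let $\cK\subset\pi^*\cE$ represent a $w$-fixed point of $\cQ_k$. Its stabilizer in $\CS\times T_k$ maps onto $\CS$ with finite kernel. So there are an integer $u>0$ and a one-parameter subgroup $\tau$ of $T_k$ such that
\begin{equation}\label{sigma}
\sigma(s)=w(s^u)\tau(s)
\end{equation}
fixes $\cK$ itself. We will use terminal points through the next lemma.

\begin{lemma}\label{rigid}
Suppose that $\cK$ is $w$-terminal. Let $\pi^*\cE/\cK^t$, for $t\in\A^1$, be a flat family of quotients on $X_k$ with $\cK^0=\cK$. If $\sigma(s)\cK^t=\cK^{s^mt}$ for some $m>0$ and all $s,t$, then the family is constant.
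\end{lemma}

\begin{proof}
By openness, $\cK^t$ is stable for $t$ near $0$, and by equivariance it is stable for all $t$. The $w$-orbit of the point defined by $\cK^1$ has the point defined by $\cK$ as its limit at $0$. As $\cK$ is terminal, $\cK^1=\lambda\cK$ for some $\lambda\in T_k$. Now $\sigma$ commutes with $\lambda$ and fixes $\cK$, so it fixes $\cK^1$. Hence $\cK^t=\cK^1$ for all $t\neq0$, and by flatness also for $t=0$.
\end{proof}

\section{Deformations Given by Differential Operators}\label{operators}

\subsection{The Construction}

\begin{lemma}\label{deform}
Let $\cK$ be $w$-terminal. Let $\cL\subset\pi^*\cE$ be a coherent subsheaf which is invariant under $w$ and $T_k$. Let $\delta:\pi^*\cE\to\cL$ be a $\C$-linear map of sheaves such that:
\begin{enumerate}
\item $\delta$ commutes with $T_k$, and $w(s)\delta w(s)^{-1}=s^\nu\delta$ for some $\nu>0$;
\item $\delta(\cL)\subset\cK$;
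\item the map $\cK\to\pi^*\cE/\cK$ induced by $\delta$ is $\cO$-linear.
\end{enumerate}
Then $\delta(\cK)\subset\cK$.
\end{lemma}

\begin{proof}
Put $\cG=(\cK+\cL)/\cK$. Let $\phi,\psi:\cK+\cL\to\cG$ be the projection and the map induced by $\delta$. By (2) and (3), the map $\psi$ is $\cO$-linear and vanishes on $\cL$. Hence $\phi-t\psi$ is a surjection of sheaves on $X_k\times\A^1$. Its kernel has fibers
\[
\cK^t=\{g\in\cK+\cL\ :\ g-t\,\delta(g)\in\cK\}.
\]
The quotient of $\pi^*\cE$ by this kernel is an extension of the constant family $\pi^*\cE/(\cK+\cL)$ by the constant family $\cG$, so it is flat over $\A^1$.

We have $\cK^0=\cK$. The group $\sigma$ of \eqref{sigma} preserves $\cK$ and $\cL$, so (1) gives $\sigma(s)\cK^t=\cK^{s^{u\nu}t}$. By Lemma \ref{rigid} we have $\cK^1=\cK$, and this implies $\delta(\cK)\subset\cK$.
\end{proof}

The following lemma supplies operators satisfying (3). For a multi-index $\beta$ we write $\partial^\beta=\partial_1^{\beta_1}\cdots\partial_n^{\beta_n}$.

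\begin{lemma}\label{derivative}
Let $\Lambda\subset\{1,\dots,n\}$, let $\cJ\subset\cS$ be a graded ideal sheaf with zero set $V(\cJ)\subset X_k$, and let $\cN\subset\cO_{X_k}(m)$ be a coherent subsheaf. Assume that:
\begin{enumerate}
\item the sections $x_l$ with $l\in\Lambda\cup\{0\}$ have no common zero on $V(\cJ)$;
\item there are a point $q\in V(\cJ)\cap B_i^\circ$ and a germ $g\in\cN_q$ which does not vanish identically on the affine subspace through $q$ with coordinate directions $\Lambda$.
\end{enumerate}
Then there are a multi-index $\beta$ supported on $\Lambda$ and an index $l\in\Lambda\cup\{0\}$ such that, for every $c\geq0$, the map
\[
x_l^c\,\partial^\beta:\cN\longrightarrow\cS/\cJ
\]
is $\cO$-linear and nonzero.
\end{lemma}

\begin{proof}
By (2) and Taylor's formula, some derivative of $g$ in the directions $\Lambda$ is nonzero at $q$, and so does not lie in $\cJ$. Choose $\beta$ supported on $\Lambda$, with $|\beta|$ as small as possible, such that $\partial^\beta\cN\not\subset\cJ$.

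For local sections $h$ of $\cO$ and $g'$ of $\cN$, the difference $\partial^\beta(hg')-h\,\partial^\beta g'$ is an $\cS$-linear combination of derivatives of $g'$ of lower order. Hence it lies in $\cJ$, which proves linearity. By (1), some $x_l$ with $l\in\Lambda\cup\{0\}$ is invertible at a point in the support of the image of $\partial^\beta$. Then no power of $x_l$ kills this image.
\end{proof}

\subsection{Lowering the Rank}

\begin{proposition}\label{rank}
Suppose that $r\geq2$. Let $\cL=\pi^*\cO(-e_1)$, and let $w(s)$ multiply $\cL$ by $s$ and fix the other summands. If $\cK$ is $w$-terminal, then $\cL\subset\cK$ or $\cK\subset\cL$.
\end{proposition}

\begin{proof}
We first show that one of the two inclusions holds over each $B_i^\circ$. Suppose that both fail there. Let $\cJ\subset\cS$ be the graded ideal generated by the annihilator of $\cL/(\cL\cap\cK)$. Then $V(\cJ)$ meets $B_i^\circ$. Moreover, for some $j\geq2$, the image $\cN$ of $\cK$ under the projection $\mathrm{pr}_j$ to $\cO_{X_k}(-e_j)$ is nonzero on $B_i^\circ$.

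Apply Lemma \ref{derivative} with $\Lambda=\{1,\dots,n\}$, and put
\[
\delta=x_l^{\,|\beta|+e_j-e_1}\,\partial^\beta\circ\mathrm{pr}_j:\pi^*\cE\longrightarrow\cL .
\]
This map kills $\cL$ and satisfies the hypotheses of Lemma \ref{deform} with $\nu=1$. But $\delta(\cK)\not\subset\cK$, a contradiction.

The sheaves $\cK_i$ all have the same rank. If it is at least two, then $\cL\subset\cK$ over every $B_i^\circ$. Since $\cF$ has no sections supported on the divisors, $\cL\subset\cK$ everywhere. If the rank is at most one, then an inclusion $\cL\subset\cK$ over $B_i^\circ$ is an equality, because $\pi^*\cE/\cL$ is locally free. So $\cK\subset\cL$ over every $B_i^\circ$, and hence everywhere.
\end{proof}

\subsection{Lowering the Dimension}

For the rest of this section and in section \ref{sliding} we take $\cE=\cO$, and $w(s)$ is the substitution $x_1\mapsto sx_1$. Let $U\subset GL_n$ be the group of substitutions $x_l\mapsto x_l+c_lx_1$, for $l\geq2$.

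\begin{proposition}\label{dimension}
Let $\cI$ be a $w$-terminal ideal sheaf on $X_k$, defining a subscheme $Z$.
\begin{enumerate}
\item $Z$ is invariant under $U$.
\item If $\dim Z\leq n-2$, then $Z$ is a closed subscheme of $\{x_1=0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $l\geq2$, the family $\cI^t=\exp(t\,x_1\partial_l)\,\cI$ satisfies $\sigma(s)\cI^t=\cI^{s^ut}$. By Lemma \ref{rigid} it is constant, which proves (1). Differentiating gives $x_1\partial_l\,\cI\subset\cI$. As $x_1$ commutes with $\partial_2,\dots,\partial_n$, we obtain
\begin{equation}\label{stableunder}
x_1^{|\beta|}\partial^\beta\,\cI\subset\cI\qquad\text{for all $\beta$ supported on $\{2,\dots,n\}$.}
\end{equation}

For (2) we may assume that $Z$ is nonempty. The $U$-orbit of a point with $x_1\neq0$ has dimension $n-1$, so the support of $Z$ lies in $\{x_1=0\}$. Let $\nu$ be the largest integer such that $x_1^\nu$ is not zero on $Z$. We suppose that $\nu\geq1$ and derive a contradiction.

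Let $\cJ=(\cI\cS:x_1^\nu)$. It contains $x_1$. Its zero set is the support of the section $x_1^\nu$ of $\cO_Z(\nu)$, so by admissibility it contains a point $q$ of some $B_i^\circ$. Since $\dim Z\leq n-2$, some element of $\cI_q$ does not vanish identically on $\{x_1=0\}$. Thus Lemma \ref{derivative} applies with $\cN=\cI$ and $\Lambda=\{2,\dots,n\}$. It gives $\beta$ and an index $l\neq1$.

By \eqref{stableunder}, the derivatives of $\cI$ of order at most $\nu$ in the directions $\Lambda$ lie in $\cJ$. Hence $|\beta|>\nu$, and we may define
\[
\cL=x_1^\nu\,\cO_{X_k}(-\nu),\qquad
\delta=x_1^\nu\,x_l^{\,|\beta|-\nu}\,\partial^\beta:\cO_{X_k}\longrightarrow\cL .
\]
The operator $\delta$ commutes with $T_k$ and has $w$-weight $\nu$. It commutes with multiplication by $x_1$, so it sends $\cL$ into the ideal generated by $x_1^{2\nu}$. This ideal lies in $\cI$ because $2\nu\geq\nu+1$. Finally, multiplication by $x_1^\nu$ embeds $\cS/\cJ$ in $\cS/\cI\cS$. So by Lemma \ref{derivative} the map $\cI\to\cO_Z$ induced by $\delta$ is $\cO$-linear and nonzero. This contradicts Lemma \ref{deform}.
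\end{proof}

\section{Moving a Hyperplane Out of the Bubbles}\label{sliding}

Let $\cI\neq0$ be a stable ideal sheaf on $X_k$, defining $Z$. All the $\cI_i$ are nonzero, since they have the same rank. Let $A_i$ be the effective divisor on $B_i$ which is the codimension one part of $Z_i$.

The residual subscheme, defined by $\cI_i(A_i)$, has codimension at least two. Its structure sheaf embeds in a twist of $\cO_{Z_i}$, so it has no component in the divisors $D_j$. Hence $A_i\cap D_j$ is the codimension one part of $Z\cap D_j$ in $D_j$, for $D_j\subset B_i$. In particular
\begin{equation}\label{match}
A_{i-1}\cap D_{i-1}=A_i\cap D_{i-1}\qquad(1\leq i\leq k).
\end{equation}

The Hilbert polynomial of $Z$ has the form
\[
P(m)=d\,\frac{m^{n-1}}{(n-1)!}+\text{lower order terms},\qquad d=\sum_i A_i\cdot\bigl(\pi^*\cO(1)\bigr)^{n-1}.
\]
Thus $d=d(\cI)$ depends only on $P$, and it is a sum of nonnegative integers. Suppose that $A_i$ is the first nonzero divisor. If $i\geq1$, then $A_i$ misses $D_{i-1}$ by \eqref{match}, so it is finite over $H$. Whether or not $i=0$, it contributes a positive term to $d$. Therefore $d=0$ if and only if $\dim Z\leq n-2$.

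For an ideal sheaf $\cI'$ we abbreviate the ideal sheaf $x_1\cI'(-1)$ to $x_1\cI'$. More generally, suppose that $L$ is a relative Cartier divisor in a family of expansions, with admissible fibers. The sequence
\[
0\to(\cO/\cI')(-L)\to\cO/\cI_L\cI'\to\cO_L\to0
\]
shows that multiplication by $\cI_L$ preserves flatness and admissibility. The ideal $x_1\cI'$ is trivial on the same bubbles as $\cI'$. So $\cI'\mapsto x_1\cI'$ defines a morphism between relative Hilbert stacks, and it raises $d$ by one.

\begin{proposition}\label{slide}
If $\cI\neq0$ is $w$-terminal and $d(\cI)>0$, then $\cI\sim x_1\cI'$ for a nonzero stable ideal sheaf $\cI'$.
\end{proposition}

\begin{proof}
By Proposition \ref{dimension}(1), each irreducible component of each $A_j$ is $U$-invariant. It is therefore a hyperplane $\{x_1=cy_j\}$. Let $A_i$ be the first nonzero divisor and choose one of its components $\{x_1=cy_i\}$. If $i\geq1$ then $c\neq0$, because $A_i$ misses $D_{i-1}$.

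Let $L(i,c)$ be the Cartier divisor on the expansion which is empty on $B_j$ for $j<i$, equals $\{x_1=cy_i\}$ on $B_i$, and equals $\{x_1=0\}$ on $B_j$ for $j>i$. We claim that it is contained in $Z$. For $n=1$ the sets $\{x_1=0\}$ in the bubbles are empty and there is nothing to check. For $n\geq2$, the only hyperplane $\{x_1=c'y_j\}$ which meets $D_{j-1}$ is the one with $c'=0$. So \eqref{match} shows, by induction on $j>i$, that $A_j$ contains $\{x_1=0\}$.

We can thus write $\cI=\cI_{L(i,c)}\cI''$. The ideal $\cI''$ is admissible: on each component its quotient embeds in a twist of $\cO_{Z_j}$, and the restrictions to the divisors agree. It is nontrivial on every bubble except possibly $B_i$. If $i\geq1$ and $\cI''$ is trivial on $B_i$, we contract that bubble. In all cases we obtain a stable ideal sheaf $\cI'$ on some $X_m$, and $\cI$ arises from $\cI'$ in one of two ways:
\begin{enumerate}
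\item[(a)] by multiplying by the ideal of $L(j,c)$, where $0\leq j\leq m$, and $c\neq0$ if $j\geq1$;
\item[(b)] by pulling back to $X_{m+1}$ along the contraction of the $j$-th bubble, where $1\leq j\leq m+1$, and multiplying by the ideal of $L(j,1)$.
\end{enumerate}
In (b) we have used the $\CS$ of the new bubble to make $c=1$. All the ideals in (a) and (b) are stable. We show that they are all equivalent to $x_1\cI'$.

Fix $1\leq j\leq m+1$. Forgetting $y_j$ defines a morphism $X[m+1]\to X[m]$. It lies over the map $\A^{m+1}\to\A^m$ which replaces $(t_j,t_{j+1})$ by $t_jt_{j+1}$, or which drops $t_{m+1}$ if $j=m+1$. Let $\Sigma$ be the preimage of the origin. It is the union of the $t_j$-axis and the $t_{j+1}$-axis, the second being absent if $j=m+1$. Over $\Sigma$ we obtain a morphism $\rho:X[m+1]|_\Sigma\to X_m$.

The quotient $\rho^*(\cO/\cI')$ is flat over $\Sigma$ and has admissible fibers. Indeed, above the special points of $C_m$ it is flat over $C[m+1]|_\Sigma$ by base change, and elsewhere it is a constant family. Multiply its ideal by the ideal of the relative Cartier divisor $\{x_1=y_j\}$. The fibers of the resulting family are as follows.
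\begin{itemize}
\item At the origin we get the ideal (b) with index $j$.
\item At $t_j=t\neq0$ we have $y_j=y_{j-1}/t$, and we get the ideal (a) for $L(j-1,1/t)$.
\item At $t_{j+1}=t\neq0$ we have $y_j=ty_{j+1}$, and we get the ideal (a) for $L(j,t)$.
\end{itemize}
As $j$ varies, these lines join every ideal in (a) and (b) to one given by a divisor $L(0,c)$. Finally $L(0,c)$ is the divisor of the section $x_1-cx_0$ on $X_m$. Letting $c$ vary in $\A^1$, we reach $x_1\cI'$.
\end{proof}

\section{Proof of Theorems \ref{nonempty} and \ref{connected}}\label{mainproof}

\begin{proposition}\label{tolex}
Every point of $\Quot^P(\PP^n|H,\cE)$ is equivalent under $\sim$ to a point without bubbles whose kernel is lexicographic.
\end{proposition}

\begin{proof}
Suppose first that $r=1$. After twisting we may assume that $\cE=\cO$. If the stable ideal sheaf $\cI$ is zero or the unit ideal, then there are no bubbles and $\cI$ is lexicographic. For the other ideals we use induction on $n$, and for fixed $n$ induction on $d(\cI)$. By Proposition \ref{termination} we may assume that $\cI$ is terminal for $x_1\mapsto sx_1$. This does not change $P$, so it does not change $d$.

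If $d>0$, then $\cI\sim x_1\cI'$ by Proposition \ref{slide}, and $d(\cI')=d-1$. By induction $\cI'\sim\cI^{\rm lex}$ for a lexicographic ideal sheaf $\cI^{\rm lex}$. Hence $\cI\sim x_1\cI^{\rm lex}$, and the latter ideal is lexicographic.

If $d=0$, then $\dim Z\leq n-2$. For $n=1$ this means that $Z$ is empty, which starts the induction. For $n\geq2$, Proposition \ref{dimension} shows that $Z$ is a subscheme of $\{x_1=0\}\subset X_k$. This is the expansion with $k$ bubbles of the $\PP^{n-1}$ with coordinates $x_0,x_2,\dots,x_n$, and $Z$ is stable in it. The inclusion of $\{x_1=0\}$ in $X[k]$ defines a morphism
\[
\Hilb^P(\PP^{n-1}|H\cap\PP^{n-1})\longrightarrow\Hilb^P(\PP^n|H).
\]
On points without bubbles it adds the generator $x_1$, so it sends lexicographic ideals to lexicographic ideals. We conclude by induction on $n$.

Now let $r\geq2$ and argue by induction on $r$. Write $\cE=\cO(-e_1)\oplus\cE'$ and $\cL=\pi^*\cO(-e_1)$. By Propositions \ref{termination} and \ref{rank}, we may assume that $\cK=\cL\oplus\cK'$ with $\cK'\subset\pi^*\cE'$, or that $\cK=\cK''\oplus0$ with $\cK''\subset\cL$. The subsheaf $\cK'$, respectively $\cK''$, is stable. Both constructions define morphisms of relative Quot stacks, and both preserve lexicographic subsheaves. The result follows from the cases of $\cE'$ and $\cO(-e_1)$.
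\end{proof}

If $\Quot^P(\PP^n|H,\cE)$ is nonempty, then by Proposition \ref{tolex} it contains a quotient on $\PP^n$ itself, so $\Quot^P(\PP^n,\cE)$ is nonempty. Conversely, a quotient of $\cE$ has finitely many associated points. Since $\cE$ is $GL_{n+1}$-equivariant, a general translate of the quotient has none in $H$ and defines a point of the relative stack. This proves Theorem \ref{nonempty}.

There is at most one lexicographic subsheaf of $\cE$ whose quotient has Hilbert polynomial $P$. By Proposition \ref{tolex}, every point is joined to it by a chain of rational curves. This proves Theorem \ref{connected}.

\section{Proof of Theorem \ref{higher}}\label{higherproof}

We now take $X=\PP^n$, a smooth hypersurface $D$ of degree $e\geq2$, and $P(m)=2m+2-e$. The normal bundle is $N=\cO_D(e)$. A one-dimensional subscheme $Y\subset\PP^n$ of degree one or two has $\chi(\cO_Y)\geq1$, by Macaulay's theorem. Since $P(0)\leq0$, the scheme $\Hilb^P(\PP^n)$ is empty.

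\begin{lemma}\label{oneline}
Let $Z\subset X_k$ be a stable subscheme with Hilbert polynomial $P$. Then $\pi(Z)$ is the union of a line contained in $D$ and a finite set.
\end{lemma}

\begin{proof}
Put $J_i=Z\cap D_i$, viewed as a subscheme of $D$. Let $\cG_0=\cO_{Z_0}$, and for $i\geq1$ let
\[
\cG_i=p_*\bigl(\cO_{Z_i}(-D_{i-1})\bigr)=\ker\bigl(p_*\cO_{Z_i}\to\cO_{J_{i-1}}\bigr).
\]
The sheaf $\cO_Z$ has a filtration with factors $\cO_{Z_0}$ and $\cO_{Z_i}(-D_{i-1})$. So Lemma \ref{pushforward} gives
\[
P(m)=\sum_{i=0}^k\chi(\cG_i(m)),\qquad\text{and}\qquad\cG_i\neq0\ \text{ for }i\geq1 .
\]
Hence the $\cG_i$ have dimension at most one and their degrees add up to two. Those of degree zero have finite length and contribute nonnegatively to $P(0)$.

Over $D\setminus J_{i-1}$ the scheme $Z_i$ is finite, and there $\cG_i=p_*\cO_{Z_i}$. By induction on $i$, each $Z_i$ has dimension at most one, each $J_i$ is finite, and the one-cycle of $\cG_i$ is $\pi_*[Z_i]$.

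Let $i$ be the first index for which $\cG_i$ has positive degree. The earlier $Z_h$ are finite, so they miss the divisors. Thus $\cG_i$ contains $\cO_Y$, where $Y$ is the scheme-theoretic image of $Z_i$ in $\PP^n$.

Suppose first that $\cG_i$ has degree two. If $Y$ also had degree two, we would get $P(0)\geq\chi(\cG_i)\geq\chi(\cO_Y)\geq1$, which is false. So $Y$ has degree one and $i\geq1$. Hence $Y\subset D$, and the lemma holds in this case.

Otherwise $\cG_i$ and some $\cG_j$ with $j>i$ have degree one. Their cycles are lines $L\subset\PP^n$ and $L'\subset D$, and we must show that $L=L'$. We have $\chi(\cG_i)\geq\chi(\cO_Y)\geq1$. Near $D_i$, the scheme $Z_i$ is the line $L$ if $i=0$, and it is the graph of a nonzero section of $N|_L$ if $i\geq1$. In both cases $J_i$ is a subscheme of $L$ of length $e$. For $i<h<j$ the cycle $\pi_*[Z_h]$ is zero and $\cO(D_h-D_{h-1})=p^*N$, so $J_h$ also has length $e$.

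Let $J=J_{j-1}$, and let $Y'\subset D$ be the scheme-theoretic image of $Z_j$. Then $\cI_J/\cI_{Y'}$ is a subsheaf of $\cG_j$ of finite colength. It maps onto $\cI_J\cO_{L'}$ with kernel of finite length. Hence $\chi(\cG_j)\geq1-\mathrm{length}(J\cap L')$. Each of the $j-i-1$ intermediate bubbles contributes at least one, so
\[
2-e=P(0)\ \geq\ 2-\mathrm{length}(J\cap L')+(j-i-1).
\]
As $J$ has length $e$, this forces $j=i+1$ and $J\subset L'$. So $L\cap L'$ contains the scheme $J_i$ of length $e\geq2$, and $L=L'$.
\end{proof}

Write $\ell(Z)$ for the line given by Lemma \ref{oneline}, and $F(D)$ for the Fano scheme of lines on $D$.

Every line $L\subset D$ occurs as some $\ell(Z)$. To see this, choose a nonzero section $g$ of $\cO_L(2e)$. In the total space of $N|_L$, inside the first bubble, take the curve $\xi^2=g$, where $\xi$ is the tautological section of $p^*N$. It misses $D_0$ and has no associated point in $D_1$, so it is a stable subscheme of $X_1$. Its structure sheaf pushes forward to $\cO_L\oplus\cO_L(-e)$, whose Hilbert polynomial is $P$.

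The pairs $(L,Z)$ with $L\subset\pi(Z)$ form a closed subset of $F(D)\times\Hilb^P(\PP^n|D)$, because the image of the universal subscheme is closed and the universal line is flat over $F(D)$. Since $F(D)$ is proper, for each connected component $F'$ of $F(D)$ the set $\{Z:\ell(Z)\in F'\}$ is closed. These finitely many closed sets are nonempty and disjoint, and they cover $\Hilb^P(\PP^n|D)$. This proves Theorem \ref{higher}.

\end{document}
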